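\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MT}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Complex-Time Dichotomy for Quantum Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary isotropic nearest-neighbor interaction between spins of any size on $\Z^d$, $d\ge2$. We prove that a local observable either stays in a fixed finite region for all time, or blows up in finite imaginary time with a norm that is exponential in the volume. The first alternative holds for all observables exactly when the Hamiltonian is a sum of commuting terms. The second holds for all non-scalar observables exactly when no non-scalar single-site observable is conserved. In the second case the moments of the spectral measure grow factorially, at every order and every positive temperature. We also obtain blow-up for almost every finite-range interaction, and lower the threshold in Bouch's example from $4^{21}$ to $3$.
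\end{abstract}

\maketitle

\section{Introduction}

Place a $q$-dimensional spin at each site of $\Z^d$, and let $h$ be a self-adjoint operator on $\mathbb C^q\otimes\mathbb C^q$. In a finite volume $\Lambda$, a local observable $A=A^*$ evolves according to
\begin{equation}
\tau^\Lambda_z(A)=e^{izH_\Lambda}Ae^{-izH_\Lambda},\qquad H_\Lambda=\sum_{\{x,y\}\subset\Lambda,\ |x-y|=1}h_{xy}.
\end{equation}
We call $h$ \emph{isotropic} if it is invariant under exchange of the two factors. No symmetry in spin space is assumed, and a uniform field can be included by sharing it among the $2d$ bonds at a site. For which $h$ and $A$ does $\tau_z^\Lambda(A)$ have an entire infinite-volume limit?

In one dimension it always does, by a theorem of Araki \cite{Araki}; see \cite{SA} for recent work on long-range chains. Bouch \cite{Bouch} found one interaction of norm one on $\Z^2$, and one observable, for which the norm diverges at imaginary $z$ with $|z|>4^{21}$. His proof rests on a sparse sequence of lattice trees that can be constructed edge by edge in $n!/C^n$ ways. Tasaki \cite{Tasaki} shows, by a lemma which he credits to ChatGPT, that such trees exist in every size.

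The universal operator growth hypothesis of Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{Parker} predicts that this behavior is typical, so that the known upper bounds \cite{ADH,AD,Parker} have the right form. Using Bouch's trees, Cao \cite{Cao} proved factorial growth of the infinite-temperature moments for the transverse-field Ising model. Shiraishi and Tasaki \cite[Appendix A]{ST} treated operator growth and complex-time singularities in spin-$\frac12$ models of XY and XYZ type. These results concern particular spin-$\frac12$ models.

In this work we answer the question for all isotropic interactions and all local observables. Let $\delta(A)=i\sum[h_{xy},A]$, with the sum over all bonds of $\Z^d$. We call $A$ \emph{confined} if the supports of the operators $\delta^nA$, $n\ge0$, lie in a common finite set. In that case $\tau^\Lambda_z(A)$ does not depend on $\Lambda$ once $\Lambda$ is large, and it is entire of exponential type. This turns out to be the only way to avoid a singularity.

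\begin{MT}
Let $d\ge2$ and let $h$ be isotropic.
\begin{enumerate}
\item[(a)] If a local observable $A$ is not confined, there are $c,s_0>0$ such that, for all large cubes $\Lambda$ centered at the origin and all $z$ with $|\im z|\ge s_0$,
\begin{equation}\label{volume}
\bigl(|\im z|/s_0\bigr)^{c|\Lambda|}\le\|\tau^\Lambda_z(A)\|\le\|A\|\,e^{2d\|h\|\,|\im z|\,|\Lambda|}.
\end{equation}
\item[(b)] Either the Hamiltonian can be regrouped as a sum of commuting terms of bounded range, and all local observables are confined, or some single-site observable is not confined.
\item[(c)] If $\delta(B)\neq0$ for every non-scalar single-site observable $B$, then the only confined observables are the scalars.
\end{enumerate}
\end{MT}

The hypothesis of (c) is clearly necessary. It holds for the Heisenberg, XY and XYZ models of any spin in any field, for the transverse-field Ising and Potts models, and for every isotropic spin-$\frac12$ interaction that is not diagonal in some single-site basis. Part (a) fails for $d=1$ by Araki's theorem. It also fails without isotropy, since the plane could be filled with uncoupled chains.

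The singularity is visible in every equilibrium state. Let $\tau_t$ be the infinite-volume dynamics. For a $\tau$-invariant state $\omega$, define the spectral measure $\mu$ by $\omega(A\tau_t(A))=\int e^{it\nu}\,d\mu(\nu)$.

\begin{theorem}\label{thermal}
Let $d\ge2$, let $h$ be isotropic, and suppose that $A$ is not confined. Let $\omega$ be any KMS state at an inverse temperature $0<\beta<\infty$, or the tracial state. There are $c,C>0$ such that, for all $n\ge1$ and all large $\nu_0$,
\begin{equation}\label{moments}
(cn)^{2n}\le\int\nu^{2n}\,d\mu\le(Cn)^{2n},\qquad e^{-C\nu_0}\le\mu\{|\nu|>\nu_0\}\le e^{-c\nu_0}.
\end{equation}
In the tracial state the Lanczos coefficients satisfy $cn\le(b_1\cdots b_n)^{1/n}\le Cn$ for all $n\ge1$.
\end{theorem}

The strongest form of the hypothesis in \cite{Parker} asserts that $b_n/n$ itself has a positive limit. We do not prove this. We also do not classify the interactions that are not isotropic, but for these we have the following.

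\begin{theorem}\label{aniso}
\begin{enumerate}
\item[(a)] Fix $d\ge2$, a range $R\ge1$ and a non-scalar local observable $A$. For Lebesgue-almost every translation-invariant interaction of range at most $R$, we have $\|\tau_z^\Lambda(A)\|\to\infty$ as $\Lambda\uparrow\Z^d$ whenever $|\im z|$ is large enough.
\item[(b)] For the interaction and observable of \cite{Bouch}, this divergence holds whenever $|\im z|>3$.
\end{enumerate}
\end{theorem}

As in \cite{Bouch,Cao,ST}, we isolate the terms of $\delta^nA$ that grow along a tree. The use of the field to activate a vertex is taken from \cite{Cao}. For a general interaction the terms have no common sign. We control them by arranging that the transfer operator along each branch is a product of two positive semidefinite operators.

\section{Quantum Spin Systems}

We write $\tr$ for the normalized trace and $\tr_Y$ for the normalized partial trace over the sites of $Y$. Put $\ip AB=\tr(A^*B)$, $\|A\|_2=\ip AA^{1/2}$ and $\delta_\Lambda=i[H_\Lambda,\cdot\,]$. The constants $c,C>0$ may change from line to line.

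For self-adjoint $U$, the map $D_U=i[U,\cdot\,]$ is antisymmetric on the real space of self-adjoint matrices. In particular
\begin{equation}\label{double}
[U,[U,B]]=0\quad\Longrightarrow\quad[U,B]=0 .
\end{equation}
If $A$ is supported in $X$, a term of $\delta^jA$ meets at most $2d(|X|+j)$ bonds. Hence
\begin{equation}\label{upper}
\|\delta^nA\|\le\|A\|\,(4d\|h\|)^n\,|X|(|X|+1)\cdots(|X|+n-1).
\end{equation}
In the other direction, for any interaction, any observable $A$ and any $n$,
\begin{equation}\label{cosh}
\|\tau^\Lambda_z(A)\|\ge\|\tau^\Lambda_z(A)\|_2\ge\frac{|\im z|^n}{n!}\,\|\delta_\Lambda^nA\|_2 .
\end{equation}
Indeed, in an eigenbasis of $H_\Lambda$, the square of the middle term is the normalized sum of $|A_{jk}|^2\cosh(2(E_j-E_k)\im z)$, and $\cosh 2t\ge t^{2n}/(n!)^2$.

Until Section~\ref{last} we assume that $d\ge2$ and that $h$ is isotropic. Let $\cM\subset M_q$ be the smallest unital $*$-algebra with $h\in\cM\otimes\cM$. Let $\cZ$ be its center, with minimal projections $\pi_1,\dots,\pi_r$. Each $\cM_i=\pi_i\cM$ is simple, and we call the index $i$ a \emph{label}. Let $\tilde h$ be obtained from $h$ by projecting both factors orthogonally to $\cZ$. Then there are self-adjoint $g_k\in\cM$ with
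\begin{equation}
h=\tilde h+\sum_k(g_k\otimes\pi_k+\pi_k\otimes g_k).
\end{equation}
So the Hamiltonian is the sum of the terms $\tilde h_{xy}$ and the terms
\begin{equation}\label{field}
F_x=\sum_{y\sim x}\sum_kg_k(x)\,\pi_k(y).
\end{equation}

Write $(\pi_i\otimes\pi_j)\tilde h=\sum_\alpha U_\alpha\otimes U'_\alpha$ with self-adjoint factors, and define
\[
J_{ij}R=\sum_\alpha\ip{U'_\alpha}{R}\,U_\alpha,\qquad V_{ij}=\ran J_{ij},\qquad V_i=\sum_jV_{ij},\qquad V=\sum_iV_i .
\]
Here $J_{ij}$ maps the self-adjoint part of $\cM_j$ to that of $\cM_i$. Isotropy gives $J_{ij}^T=J_{ji}$. The space $V_i$ consists of traceless matrices, and together with $\pi_i$ and the $\pi_ig_k$ it generates $\cM_i$. Therefore
\begin{equation}\label{star}
\text{no nonzero element of $V_i$ commutes with $V_i$ and with every $g_k$.}
\end{equation}

Let $\cN$ be the algebra generated by $\cZ$ and $V$. We decompose $\cM=\cD_0\oplus\cD_1\oplus\cD_2$ orthogonally, where $\cD_0=\cZ$ and $\cD_0\oplus\cD_1$ is the algebra of elements of $\cM$ that commute with the center of $\cN$. We will use the following facts.
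\begin{itemize}
\item We have $V\subset\cD_1$ and $\cN\subset\cD_0\oplus\cD_1$.
\item Multiplication on either side by $\cD_0\oplus\cD_1$ preserves $\cD_0\oplus\cD_1$ and $\cD_2$. Multiplication by $\cZ$ preserves each $\cD_j$.
\item Commutators in $\cM$ are orthogonal to $\cZ$.
\item If $B\in V_i$ commutes with $V_i$, then $B$ is in the center of $\cN$. In that case $D_gB$ depends only on the $\cD_2$-component of $g\in\cM$.
\end{itemize}

An operator \emph{lies in $W$ at $x$} if it belongs to the tensor product of the complex span of $W\subset M_q$ at $x$ with the operators on the other sites. It is \emph{central at $x$} if it lies in $\cZ$ at $x$. The \emph{level} of $x\in\Z^d$ is $x_1+\dots+x_d$.

\begin{lemma}\label{front}
Suppose that $A$ is not confined, or that $A$ is a nonzero element of some $V_i$ placed at one site. After a reflection of the lattice, there are integers $m$ and $n_0\ge0$, a site $v_0$ of level $m$, and a set $X$ of sites of level at most $m-3$, with the following properties.
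\begin{enumerate}
\item Every $\delta^jA$ lies in $\cM$ at each site outside $X$. For $j\le n_0$ it is supported in levels at most $m$.
\item The operator $A'=\delta^{n_0}A$ lies in $\cZ+V$ at $v_0$, and is not central there.
\item $A'$ is central at every site of level $m$ whose first coordinate exceeds that of $v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the second case take $n_0=0$ and $X=\emptyset$. In the first case let $X$ be the support of $A$. After reflecting coordinates, the levels in the supports of the $\delta^jA$ are unbounded above. Take $m$ at least $3$ above every level in $X$.

Suppose that $\delta^jA$ is supported in levels $\le m$ and is central at all sites of level $m$. It commutes with $F_x$ when $x$ has level $\ge m$, and with $\tilde h_{xy}$ when both sites have level $\ge m$. So $\delta^{j+1}A$ is supported in levels $\le m$, and lies in $\cZ+V$ at each site of level $m$. This cannot continue forever. Let $n_0$ be the first time at which a non-central site of level $m$ appears, and let $v_0$ be such a site with the largest first coordinate.
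\end{proof}

\section{Lattice Trees}

In a finite rooted tree, let $w(v)$ be the number of descendants of $v$, including $v$ itself. A \emph{construction} is an ordering of the $n$ non-root vertices in which parents precede their children. By the hook formula \cite[Lemma 6.2]{Bouch}, credited there to Kupin, there are $n!/\prod_{v\ne\mathrm{root}}w(v)$ constructions.

\begin{lemma}\label{hook}
Prescribe an order $(u_1,\dots,u_t)$ of the children of each vertex. The number of constructions that respect these orders is $n!$ times the product, over all vertices, of
\[
p(u_1,\dots,u_t)=\prod_{l=1}^t\frac1{w(u_l)+\dots+w(u_t)} .
\]
\end{lemma}

\begin{proof}
Reattach each $u_{l+1}$ as a child of $u_l$ and apply the hook formula.
\end{proof}

In place of the trees of \cite{Bouch} we use the familiar H-tree. Put $\lambda_j=8\cdot2^{\lfloor j/d\rfloor}$. Fix a positive multiple $\lambda_*$ of $8$, and let $N$ be a positive multiple of $d$. The tree $T_N$ begins with a \emph{stem} of length $\lambda_N+\lambda_*$ in the direction $e_1$, which is the segment of generation $N$. For $0\le j<N$, two segments of generation $j$ leave the end of each segment of generation $j+1$. They have length $\lambda_j$ and directions $\pm e_{1+(j\bmod d)}$.

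The branch points are called \emph{junctions}, and the ends of generation $0$ are called \emph{tips}. The \emph{type} of a vertex is its depth modulo $4$, and a vertex is \emph{even} or \emph{odd} according to its type. Junctions and tips have type $0$.

\begin{lemma}\label{Htree}
\begin{enumerate}
\item Segments with no common endpoint are at distance at least $8$. Every vertex off the stem has first coordinate at least $\lambda_*+8$ greater than that of the root.
\item There is a set of \emph{special} sites outside $T_N$ such that each vertex other than a tip is adjacent to exactly one of them. The special site of an even vertex is adjacent to no other vertex of $T_N$, and no two such sites are adjacent.
\item The diameter of $T_N$ is at most $C2^{N/d}$. If at most one extra leaf is attached to each vertex, the resulting tree has between $2^N$ and $C2^N$ edges, and $\sum_v\log w(v)\le C2^N$.
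\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda_{j-d}+\lambda_{j-2d}+\dots=\lambda_j-8$. So everything descending from the end of a segment of generation $j$ stays at least $8$ beyond the hyperplane perpendicular to that segment at its starting point. This hyperplane contains the parent segment and separates the two sibling subtrees. This proves (1).

At a junction $o$, reached in the direction $e$ and with branches $\pm e'$, declare $o+e$, $o-e+e'$ and $o+e-e'$ special. These serve $o$ and its three neighbors in the tree. For each remaining vertex other than a tip, choose any neighbor off the line of its segment. Then (2) follows from (1), since the special sites of even vertices all have the same parity.

Since $d\ge2$, we have $\lambda_j\le8\cdot2^{j/2}$. A vertex of generation $j$ therefore has $w\le C2^j\sum_i2^{-i}\lambda_i\le C2^j$. Hence $\sum_v\log w(v)\le C\sum_j2^{N-j}\lambda_j(j+1)\le C2^N$. The other claims in (3) are immediate.
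\end{proof}

\section{Iterated Commutators Along a Tree}

The following proposition is the main estimate of the paper.

\begin{proposition}\label{key}
Let $A$ be as in Lemma~\ref{front}. There are $c,C>0$ such that for each positive multiple $N$ of $d$ we can find an integer $n$, a set $Y\subset\Z^d$, a number $\gamma\ge c^nn!$, and a self-adjoint $\Theta$ supported in $Y$ with $\|\Theta\|_2\le1$, satisfying
\[
2^N\le n\le C2^N,\qquad|Y|\le Cn,\qquad Y\subset[-C2^{N/d},C2^{N/d}]^d,
\]
and
\begin{equation}\label{keyeq}
\tr_Y(\Theta\,\delta^jA)=0\quad(j<n),\qquad\tr_Y(\Theta\,\delta^nA)=\gamma\,1 .
\end{equation}
The same identities hold for $\delta_\Lambda$ whenever $\Lambda\supset Y$.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{front}. Let $\Omega$ be the union of the supports of the $\delta^jA$ for $j\le n_0$. Put $v_1=v_0+e_1$ and $v_2=v_0+2e_1$, and root $T_N$ at $v_2$. Choose $\lambda_*$, independently of $N$, so that the part of $T_N$ off the stem is at distance at least $4$ from $\Omega$.

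Let $T$ consist of $v_0$, $v_1$, $T_N$, and some of the special sites of even vertices, attached as leaves. We root $T$ at $v_0$. By Lemma~\ref{Htree}, two vertices of $T$ are lattice neighbors only if they are joined in $T$. Let $Y$ consist of $\Omega\cup T$ and all neighbors of this set.

Some vertices of $T$ will be declared \emph{activated}, and every $x\in Y\setminus X$ will receive a label $\kappa(x)$. The operator $\Theta$ will lie in $\cM_{\kappa(x)}$ at each such $x$. It will lie in $\cD_2$ at the activated vertices, and in $\cD_1$ at the other vertices of $T$. Let $\hat T$ be $T$ with one virtual child added at each activated vertex. Let $n'$ be the number of edges of $\hat T$, and put $n=n_0+n'$. All weights $w$ refer to $\hat T$.

\medskip\noindent\emph{Step 1: the terms that contribute.}
If an operator lies in $\cD_{j(x)}$ at each $x\in T$, we call $\sum_{x\in T}j(x)$ its degree. No term $F_x$ or $\tilde h_{xy}$ meets both $T$ and $X$. By the facts listed after \eqref{star}, a commutator with one of these terms raises the degree by at most one, and it can do so in only two ways.
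\begin{itemize}
\item \emph{Activation.} The term $F_x$, with $x\in T$, takes $\cD_1$ to $\cD_2$ at $x$. It multiplies the neighboring sites by central elements.
\item \emph{Growth.} The term $\tilde h_{xy}$ acts on an operator that is central at $y\in T$ and not central at $x$. It takes $\cD_0$ to $\cD_1$ at $y$, and preserves $\cD_1$ and $\cD_2$ at $x$.
\end{itemize}

The operator $A'$ is trivial on $T\setminus\{v_0\}$ and has degree at most $1$, whereas $\Theta$ has degree $n'+1$. This proves the first identity in \eqref{keyeq}. In the second, only the degree-one part of $A'$ contributes, and each of the remaining $n'$ commutators must raise the degree.

By Lemma~\ref{front}(3) and the choice of $\lambda_*$, the operator $A'$ is central at every site outside $T$ that is adjacent to $T\setminus\{v_0\}$. Activation, and growth within $T$, preserve this property. So growth never comes from outside $T$, and it always goes from a parent to a child. The contributing sequences are therefore the constructions of $\hat T$, with a virtual child standing for an activation. The resulting operators are supported in $Y$, so $\tr_Y(\Theta\,\delta^nA)$ is a scalar. The argument is the same for $\delta_\Lambda$.

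\medskip\noindent\emph{Step 2: a recursion.}
By Lemma~\ref{front}(2), there is a self-adjoint product operator $\Theta_0$ on $\Omega\setminus\{v_0\}$ such that $\tr_{\Omega\setminus\{v_0\}}(\Theta_0A')$ has a nonzero component $B_0$ in some $V_i$. We may take $\|\Theta_0\|_2\le1$, with each factor outside $X$ in a single block $\cM_{\kappa(x)}$. This defines the labels on $\Omega\setminus(X\cup\{v_0\})$, and we set $\kappa(v_0)=i$. On $Y\setminus(\Omega\cup T)$ we use the factors $\pi_{\kappa(x)}$. It remains to choose the factor of $\Theta$ on $T$.

The projections $\pi_k(x)$, $x\notin X$, commute with all our operations. So we may replace $\pi_k(x)$ by $1$ if $k=\kappa(x)$, and by $0$ otherwise. Activation at $v$ then acts as $D_{G_v}$, where
\[
G_v=\text{the $\cD_2$-component of }\ \pi_{\kappa(v)}\sum_{y\sim v}g_{\kappa(y)} .
\]
Growth from a vertex with label $i$ to a child with label $j$ sends $B$ to $\sum_\alpha D_{U_\alpha}B\otimes U'_\alpha$. Pairing the second factor with $R$ gives $D_{J_{ij}R}B$.

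A \emph{test} at $v\in T$ is a self-adjoint operator on the descendants of $v$ in $T$. It must lie in the prescribed spaces at each site and have $\|\cdot\|_2\le1$. Start with $B\in V_{\kappa(v)}$ at $v$, sum the results of all constructions of the subtree of $\hat T$ at $v$, divide by $(w(v)-1)!$, and pair with the test. This gives a linear functional $B\mapsto\ip{R_v}B$. The \emph{message} that $v$ sends to its parent $v'$ is
\[
U_v=J_{\kappa(v')\kappa(v)}R_v .
\]
It depends only on the projection of $R_v$ to $V_{\kappa(v)}$. The message of a virtual child of $v$ is defined to be $G_v$.

The result of a construction depends only on the order of the children at each vertex. Suppose that the test at $v$ is the tensor product of a matrix $W$ with tests at the children. Lemma~\ref{hook} then gives
\begin{equation}\label{rec}
\ip{R_v}B=\sum_{(u_1,\dots,u_t)}p(u_1,\dots,u_t)\,\ip W{D_{U_{u_t}}\cdots D_{U_{u_1}}B},
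\end{equation}
where the sum is over the orders of the children of $v$ in $\hat T$. We always have $t\le3$, so $p\ge w(v)^{-3}$. At a vertex without children, $R_v=W$. The functionals obtainable at a vertex form a compact, convex, symmetric set, because they depend linearly on the test. Finally,
\begin{equation}\label{gamma}
\gamma=n'!\,\ip{R_{v_0}}{B_0}\prod_{x\in Y\setminus(\Omega\cup T)}\tr\pi_{\kappa(x)} .
\end{equation}
Each trace is at least $1/q$, and $n'!\ge c^nn!$. So it suffices to achieve $\ip{R_{v_0}}{B_0}\ge e^{-C2^N}$.

\medskip\noindent\emph{Step 3: the first two vertices.}
Let $v$ be $v_0$ or $v_1$, with label $i$, and let $0\ne B\in V_i$. The sites $v+e_1$ and $v+e_2$ are outside $\Omega$, so we may choose their labels $j$ and $k$. Label the other neighbors of $v$ arbitrarily if they have no label yet. We claim that we can choose $j$ and $k$, and whether to activate $v$, so that the following holds. With $B'=B$ if $v$ is not activated, and $B'=D_{G_v}B$ if it is, $B'$ does not commute with $V_{ij}$.

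If $B$ does not commute with $V_i$, we do not activate, and the claim is clear. Otherwise we activate. Then $B'=D_{g'+g_j+g_k}B$, where $g'$ is the sum of the $2d-2$ terms from the other neighbors. Suppose that this commutes with $V_{ij}$ for all $j$ and $k$. Taking differences, $D_{g_k-g_{k'}}B$ commutes with every $V_{ij}$, hence with $B$. By \eqref{double} it vanishes. Thus $D_{g_k}B$ does not depend on $k$, and $B'=2d\,D_{g_1}B$ for all $j$ and $k$. This again commutes with every $V_{ij}$, and so vanishes. We have contradicted \eqref{star}, which proves the claim.

Choose $U\in V_{ij}$ with $D_UB'\ne0$, and put $W=D_UB'/\|D_UB'\|_2$. If $v$ is activated, the order in which growth comes first contributes nothing to \eqref{rec}, because $B$ commutes with $V_i$. In both cases we get
\[
\ip{R_v}B=p\,\ip{R_{v+e_1}}{J_{ji}D_{B'}W}.
\]
The vector $J_{ji}D_{B'}W\in V_{ji}$ is nonzero, since $\ip U{D_{B'}W}>0$ and $U\in\ran J_{ij}$.

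Applying this first at $v_0$ and then at $v_1$ fixes labels $a=\kappa(v_1)$ and $b_0=\kappa(v_2)$. It also gives a nonzero $B_*\in V_{b_0a}$, independent of $N$, such that
\begin{equation}\label{prefix}
\ip{R_{v_0}}{B_0}=p'\ip{R_{v_2}}{B_*},\qquad p'\ge(n'+1)^{-6}.
\end{equation}

\medskip\noindent\emph{Step 4: mirrors.}
Consider a vertex of $T_N$ with label $i$, all of whose neighbors except its special site have label $j$. Let $0\ne B\in V_{ij}$. We can give this vertex an \emph{auxiliary child} whose message $G$ satisfies $D_GB\neq0$, as follows.
\begin{itemize}
\item If $B$ does not commute with some $V_{ik}$, attach the special site as a leaf with label $k$. This leaf can send any sufficiently small $G\in V_{ik}$.
\item If $B$ commutes with $V_i$, activate the vertex. Give the special site a label $k$ such that $(2d-1)g_j+g_k$ does not commute with $B$. If no such $k$ existed, the case $k=j$ would give $[g_j,B]=0$. Then every $g_k$ would commute with $B$, contrary to \eqref{star}.
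\end{itemize}
We call the resulting vertex a \emph{mirror}, and put $P_G=D_G^TD_G\ge0$. Since $\ip B{P_GB}>0$ and $B\in\ran J_{ij}$, we have
\begin{equation}\label{reflect}
J_{ji}P_GB\ne0 .
\end{equation}

Suppose that a mirror has just one child in $T_N$, with message $U$. Take $W=G/\|G\|_2$, which lies in the required space $\cD_1$ or $\cD_2$. The order in which the auxiliary child comes last contributes nothing to \eqref{rec}, since $D_GW=0$. The other order gives
\begin{equation}\label{mirror}
R_v=\frac p{\|G\|_2}\,P_GU .
\end{equation}
At a vertex with one child and no auxiliary child, \eqref{rec} gives $R_v=pD_WU$.

\medskip\noindent\emph{Step 5: a periodic pattern.}
All odd vertices of $T_N$ get the label $a$, and vertices of type $0$ get the label $b_0$. Apart from the tips, each vertex of type $0$ is made a mirror for $B_*$. We use the same message $G$ at all of them, and write $P=P_G$. By \eqref{reflect}, $B_1=J_{ab_0}PB_*$ is nonzero. There are two cases.
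\begin{itemize}
\item If $B_1$ commutes with $V_a$, put $b_2=b_0$. Make every odd vertex an activated mirror for $B_1$, with message $G_1$, and put $Q=P_{G_1}$.
\item Otherwise choose $b_2$ and $U\in V_{ab_2}$ with $D_UB_1\ne0$. Put $W_1=D_UB_1/\|D_UB_1\|_2$ and $Q=D_{W_1}$. The odd vertices get no auxiliary child, and we use $W=\pm W_1$ at them.
\end{itemize}
In both cases $Q^T=\pm Q$, and $B_2=J_{b_2a}QB_1$ is nonzero. Vertices of type $2$ get the label $b_2$ and are made mirrors for $B_2$, with operator $P_2$.

The remaining non-special neighbors of even vertices get the label $a$, and those of odd vertices get the label $b_0$. These two sets have opposite parity, so there is no conflict. By Lemma~\ref{Htree}(2), every mirror now has the surroundings required in Step 4. Sites of $Y\setminus X$ that still have no label are labelled arbitrarily.

Put $L=J_{b_2a}QJ_{ab_0}$ and $\Gamma=L^TP_2L\ge0$. Suppose that a vertex of type $0$ has functional $R$. By Step 4, we can make the message arriving at the vertex four steps above it a positive multiple of $\Gamma R$. The multiple is at least the product of $c\,w^{-3}$ over the three vertices in between.

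Let $E=\ran(\Gamma P\Gamma)\subset V_{b_0}$. We need three properties of this space. First, $P$ is injective on $\ran(\Gamma P)\supset E$. Indeed, if $y=\Gamma Px$ and $Py=0$, then $\ip{Px}{\Gamma Px}=\ip x{Py}=0$, so $y=0$. Second, $\Gamma P$ maps $E$ bijectively to itself. Indeed, if $y=\Gamma Px$ and $\Gamma Py=0$, then $\ip y{Py}=\ip{Px}{\Gamma Py}=0$, so again $y=0$. Third, $\ip{PB_*}{\Gamma PB_*}=\ip{B_2}{P_2B_2}>0$. Hence $\Gamma PB_*\ne0$, and the vector $U_*=(\Gamma P)^2B_*\in E$ satisfies
\begin{equation}\label{overlap}
\ip{PU_*}{B_*}=\ip{\Gamma PB_*}{P\,\Gamma PB_*}>0 .
\end{equation}

\medskip\noindent\emph{Step 6: the estimate.}
For $u\in T_N$, let $\rho(u)$ be the product of $c\,w^{-3}$ over all descendants of $u$ in $T_N$, including $u$. Here $c>0$ is small and independent of $N$. Let $v$ be a vertex of type $0$ that is not four steps above a junction, and let $u$ be a child of $v$ in $T_N$. We claim that $u$ can send every message in $E$ of norm at most $\rho(u)$. We argue by induction from the tips. Since all segments have length at least $8$, there are three cases.

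Suppose first that the vertex four steps below $v$ is a tip. Its functional can be any element of the unit ball of $V_{b_0}$. The claim follows because $E\subset\ran\Gamma=\Gamma V_{b_0}$.

Suppose next that the vertex eight steps below $v$ is a junction $o$. Both children of $o$ in $T_N$ can send the ball of some radius $\rho$ in $E$, by induction. Let $0\ne B\in E$, and let both send $U=\rho B/\|B\|_2$. Since $D_UB=0$, only the two orders that begin with the auxiliary child contribute to \eqref{rec}. They give the same vector $D_U^2D_GB$. This vector is a nonzero multiple of $D_B^3G$, and it does not vanish, by \eqref{double} and the injectivity of $P$ on $E$. Taking $W$ parallel to it, and using compactness of the unit sphere of $E$, we find a functional $R$ at $o$ with
\begin{equation}\label{junction}
\ip RB\ge c\,w(o)^{-3}\rho^2\|B\|_2 .
\end{equation}
The messages obtainable at $v$ include a positive multiple of the set $K$ of all vectors $\Gamma P\Gamma R$, where $R$ ranges over the functionals obtainable at $o$. The set $K\subset E$ is compact, convex and symmetric. Given $y\in E$, apply \eqref{junction} with $B=\Gamma P\Gamma y$. The symmetric operator $\Gamma P\Gamma$ is invertible on $E$, so the support function of $K$ at $y$ is at least $c\,w(o)^{-3}\rho^2\|y\|_2$. Hence $K$ contains the ball of radius $c\,w(o)^{-3}\rho^2$ in $E$. Since $\rho^2$ is the product over both branches at $o$, the claim follows.

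In the remaining case, the vertex four steps below $v$ is a mirror that is not a junction, and the induction hypothesis applies to it. By \eqref{mirror}, its incoming message is transported to $v$ by a multiple of $\Gamma P$. This map is invertible on $E$, and the claim follows again.

By Lemma~\ref{Htree}(3), the child of $v_2$ can therefore send the message $e^{-C2^N}U_*$. Now \eqref{mirror}, \eqref{overlap} and \eqref{prefix} give $\ip{R_{v_0}}{B_0}\ge e^{-C2^N}$, as required. The bounds on $n$ and $Y$ also follow from Lemma~\ref{Htree}(3).
\end{proof}

\section{Confined Observables}

The proof of the next proposition works inward from the boundary of the support, in the spirit of the controllability criterion of \cite{BBBG}.

\begin{proposition}\label{noconfined}
If $\cM=M_q$, then every confined observable is a scalar.
\end{proposition}

\begin{proof}
There is now only one label. Write $J=J_{11}$ and $f=2d\,g_1$. Only scalars commute with both $V$ and $f$. If $B$ is a matrix commuting with $V$, then $\delta(B(x))=(D_fB)(x)$.

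Let $A$ be confined, and let $\cB$ be the $*$-algebra of local operators that commute with all $\delta^nA$. It is invariant under $\delta$. Put $\cB_x=\{B\in M_q:B(x)\in\cB\}$, and call $x$ \emph{good} if $V\subset\cB_x$. All but finitely many sites are good.

Let $x$ be good, and let $B$ be a self-adjoint element of the center of $\cB_x$. Then $D_fB\in\cB_x$, so $[B,f]=0$ by \eqref{double}, and $B$ is a scalar. Thus $M_q=\cB_x\otimes\cB_x'$, where the prime denotes the commutant. Let $\mathbb E$ denote averaging over conjugation by the unitaries of $\cB_x$ at the site $x$. Put $H_x=f(x)+\sum_{y\sim x}\tilde h_{xy}$. Since $[H_x,B(x)]\in\cB$ for all $B\in\cB_x$, we have $H_x-\mathbb EH_x\in\cB$. Multiply this by $B(x)$, with $B\in V$, and apply $\mathbb E$. The result is $\mathbb E(Bf)(x)+\sum_{y\sim x}(JB)(y)$. Since $JV=V$, for every $U\in V$ there is a self-adjoint $K\in\cB_x'$ with
\begin{equation}\label{gauss}
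K(x)+\sum_{y\sim x}U(y)\in\cB .
\end{equation}

Suppose that some site is not good. Among such sites choose $y$ to maximize $y_1+y_2$, and then $y_2$. The sites $x=y+e_2$ and $x'=y+e_1$ are good. All neighbors of $x$ except $y$ are good. All neighbors of $x'$ except $y$, and possibly $y'=y+e_1-e_2$, are good. By \eqref{gauss}, for each $U\in V$ the algebra $\cB$ contains elements
\[
K(x)+U(y)\qquad\text{and}\qquad K'(x')+U(y)+U(y'),
\]
with $K\in\cB_x'$ and $K'\in\cB_{x'}'$. Taking commutators shows that $\cB_y$ contains $[V,V]$ and is invariant under every $D_U$.

The Lie algebra generated by $iV$ is a subalgebra of $\mathfrak u(q)$, so it is the sum of its center and its derived algebra. Hence $U=U_0+U_1$ with self-adjoint summands, where $U_0$ commutes with $V$ and $U_1\in\cB_y$. So $\cB$ contains
\[
Z=K(x)+U_0(y),\qquad Z'=K'(x')+U_0(y)+U(y').
\]
We have $\delta Z'=(D_fK')(x')+(D_fU_0)(y)+\delta(U(y'))$, and the last term involves neither $x$ nor $y$. Taking the commutator with $Z$ gives $D_{U_0}^2f\in\cB_y$. The map $D_{U_0}$ is diagonalizable over $\mathbb C$ and preserves $\cB_y$, so $D_{U_0}f\in\cB_y$ as well.

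Now $\delta Z=(D_fK)(x)+(D_fU_0)(y)$ shows that $D_fK\in\cB_x$. Since $K\in\cB_x'$, \eqref{double} gives $[K,f]=0$. As $K$ also commutes with $V$, it is a scalar. Therefore $U\in\cB_y$ for every $U\in V$, which contradicts the choice of $y$.

So every site is good. Then each $\tilde h_{xy}$ belongs to $\cB$, and $H_x-\mathbb EH_x\in\cB$ gives $f-\mathbb Ef\in\cB_x$. It follows that $\mathbb Ef\in\cB_x'$ commutes with $f$ and $V$, and is a scalar. Hence $\cB_x$ contains $f$ and $V$, and equals $M_q$ for every $x$. Thus $A$ is a scalar.
\end{proof}

\section{Singularities in Complex Time}

\begin{proof}[Proof of the Main Theorem]
(a) Given a large cube $\Lambda$, choose the largest $N$ for which the cube in Proposition~\ref{key} fits inside $\Lambda$. Then $n\ge c|\Lambda|$, and $\|\delta_\Lambda^nA\|_2\ge\gamma\ge s_0^{-n}n!$ for some fixed $s_0$. The lower bound in \eqref{volume} follows from \eqref{cosh}. The upper bound follows from $\|H_\Lambda\|\le d\|h\||\Lambda|$.

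(b) If $\tilde h=0$, the Hamiltonian is the sum of the commuting terms \eqref{field}. Only the terms that meet the support of $A$ then contribute to $\delta^nA$, so $A$ is confined. If $\tilde h\ne0$, take $A$ to be a nonzero element of some $V_i$. By Proposition~\ref{key}, $\|\delta^nA\|$ grows faster than exponentially along a subsequence. This is impossible for a confined observable.

(c) Any matrix commuting with $\cM$ is annihilated by $\delta$. So the hypothesis gives $\cM=M_q$, and Proposition~\ref{noconfined} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thermal}]
We have $\int\nu^{2n}d\mu=\omega((\delta^nA)^2)$. So the upper bounds in \eqref{moments} follow from \eqref{upper} and Markov's inequality.

For the lower bound take $n,Y,\Theta,\gamma$ from Proposition~\ref{key}, and put $B=\delta^nA$. In the tracial state, $\|B\|_2\ge\gamma$ directly. Now let $\beta>0$. The map $\tr_Y$ is an average of conjugations by products of single-site unitaries on $Y$. By \eqref{keyeq}, one such product $U$ satisfies $|\omega(U^*\Theta BU)|\ge\gamma$.

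Put $\varepsilon=1/(8d\|h\|)$. By \eqref{upper} and the isometry of the real-time dynamics, the evolution of a single-site unitary is analytic for $|\im z|<2\varepsilon$, and has norm at most $2$ for $|\im z|\le\varepsilon$. Together with the KMS condition \cite[Section 5.3.1]{BR}, this shows that
\[
\varphi(z)=\omega\bigl(U^*\Theta B\,\tau_z(U)\bigr)
\]
extends to a bounded continuous function on $-\varepsilon\le\im z\le\beta$, analytic in the interior, with $\varphi(t+i\beta)=\omega(\tau_t(U)U^*\Theta B)$. On the lower boundary $|\varphi|\le2^{|Y|}\|\Theta\|\|B\|$. On the upper boundary $|\varphi|\le\|\Theta\|\,\omega(B^2)^{1/2}$. Also $\|\Theta\|\le q^{|Y|/2}$. With $\theta=\varepsilon/(\beta+\varepsilon)$, the three-lines theorem gives
\[
c^nn!\le|\varphi(0)|\le C^n(n!)^{1-\theta}\,\omega(B^2)^{\theta/2}.
\]
Thus $\omega(B^2)^{1/2}\ge c^nn!$, with a smaller $c$.

Consecutive values of $n$ supplied by Proposition~\ref{key} have bounded ratios. Moreover, $(\int\nu^{2n}d\mu/\mu(\mathbb R))^{1/2n}$ is positive and nondecreasing in $n$. So the lower bound on the moments holds for every $n\ge1$. For large $n$, at least half of the $2n$-th moment comes from $|\nu|>cn/2$. The Cauchy--Schwarz inequality then gives
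\[
\mu\{|\nu|>cn/2\}\ge\frac{(\int\nu^{2n}d\mu)^2}{4\int\nu^{4n}d\mu}\ge e^{-Cn},
\]
which is the lower bound on the tail.

Finally, let $\|A\|_2=1$, and let $O_0,O_1,\dots$ be the Gram--Schmidt orthonormalization of $A,\delta A,\dots$. The Lanczos coefficients are $b_n=\ip{O_n}{\delta O_{n-1}}$. The product $b_1\cdots b_n$ is the distance from $\delta^nA$ to the span of the $\delta^jA$ with $j<n$. By \eqref{keyeq}, it is at least $c^nn!$ for the values of $n$ in Proposition~\ref{key}.

For a bond $e$, let $\Pi_e$ project onto the orthogonal complement of the operators that act trivially on $e$. If $A$ is supported in $X$, then $O_n$ is a sum of operators on at most $|X|+n$ sites. So $\sum_e\|\Pi_eO_n\|_2^2\le2d(|X|+n)$, and
\[
b_n\le2\|h\|\sum_e\|\Pi_eO_n\|_2\,\|\Pi_eO_{n-1}\|_2\le4d\|h\|(|X|+n).
\]
This gives the upper bound on the product. For the lower bound at an arbitrary $n$, take a value from Proposition~\ref{key} between $n$ and $Cn$, and divide out the extra factors $b_j\le Cj$.
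\end{proof}

\section{Interactions That Are Not Isotropic}\label{last}

\begin{proof}[Proof of Theorem~\ref{aniso}(a)]
We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. It states that if $K\subset\mathbb R^D$ is a convex body, $S\subset K$ has positive measure, and $p$ is a real polynomial of degree at most $n$, then
\[
\sup_K|p|\le\bigl(4D|K|/|S|\bigr)^n\sup_S|p| .
\]
The interactions $\Phi$ in question form a finite-dimensional real vector space. On it, $p_n(\Phi)=\|\delta_\Phi^nA\|_2^2$ is a polynomial of degree at most $2n$. Let $\Phi_0$ be the nearest-neighbor interaction in which $h$ exchanges the two spins. It has $\cM=M_q$, so $p_n(\Phi_0)\ge(cn)^{2n}$ by Proposition~\ref{noconfined} and Theorem~\ref{thermal}.

Suppose that $p_n^{1/2n}/n\to0$ on a set of positive measure. By Egorov's theorem, the convergence is uniform on a bounded set $S$ of positive measure. Applying the inequality to a ball containing $S$ and $\Phi_0$ gives a contradiction. Hence $\limsup_np_n^{1/2n}/n>0$ almost everywhere. For each fixed $n$ we have $\delta_\Lambda^nA=\delta^nA$ once $\Lambda$ is large, so \eqref{cosh} completes the proof.
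\end{proof}

\begin{proof}[Proof of Theorem~\ref{aniso}(b)]
After a reflection, the interaction of \cite{Bouch} is $h_{x,x+e_j}=\sigma_3\otimes\sigma_1$ for $j=1,2$, and $A=\sigma_1$ at the origin. Direct each bond from $x$ to $x+e_j$. Let $S$ be a lattice tree with $n$ edges, all directed away from the origin. Consider the coefficient in $\delta^n_\Lambda A$ of the Pauli string proportional to $A\prod_{e\in S}h_e$.

No nonempty finite set of bonds has a product proportional to the identity. In such a set, every vertex would have even in-degree and even out-degree. The lexicographically largest vertex $v$ would have both incoming bonds. Then $v-e_2$ would have both outgoing bonds, and one of them would end at a larger vertex.

So only orderings of the edges of $S$ contribute to the coefficient, and only constructions of $S$ give a nonzero commutator. In every construction, the $\sigma_1$ at a vertex is commuted with $\sigma_3$ once for each child. All constructions therefore give the same operator. By \eqref{cosh} and the hook formula, for $\Lambda\supset S$,
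\begin{equation}\label{directed}
\|\tau_z^\Lambda(A)\|\ge\frac{(2|\im z|)^n}{\prod_{v\in S}w(v)} .
\end{equation}

Let $S_0$ be the origin. Given $S_k$, put $m=\lfloor k/2\rfloor$, and let $e=e_1$ if $k$ is even and $e=e_2$ if $k$ is odd. Form $S_{k+1}$ by joining $S_k$ to $S_k+2^me$ by the bond from $(2^m-1)e$ to $2^me$. Then $S_k$ is a directed tree that spans a rectangle of $2^k$ sites.

This step adds $2^k$ to the weights of the vertices $(2^m-l)e$ for $1\le l\le2^m$, and changes no other weights. The weight of the root doubles. For $j<m$, the vertex with $l=2^j$ is the root of a translate of $S_{k-2(m-j)}$. So the vertices with $2^j\le l<2^{j+1}$ had weight at least $2^k4^{j-m}$. With $\xi_k=\sum_{v\in S_k}\log w(v)$, we obtain
\[
\xi_{k+1}\le2\xi_k+\log2+\sum_{j<m}2^j\log(1+4^{m-j}).
\]
Divide by $2^{k+1}$ and sum over $k$. Using $\log(1+4^t)\le t\log4+4^{-t}$, we find
\[
2^{-k}\xi_k\le\log2+\frac32\sum_{t\ge1}4^{-t}\log(1+4^t)\le\frac73\log2+\frac1{10}<\log6 .
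\]
Now \eqref{directed}, with $n=2^k-1$, gives $\|\tau_z^\Lambda(A)\|\ge\frac16(|\im z|/3)^n$ whenever $\Lambda\supset S_k$. The result follows by letting $k\to\infty$.
\end{proof}

\end{document}
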